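\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\begin{center}
{\bf\Large How the plasma takes over from stopped bubble walls\\ and restores their gravitational waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ultra-relativistic bubble walls lose energy to the plasma after colliding, and their gravitational-wave spectrum has been found to range between the `envelope' and `bulk flow' limits, depending on the couplings. We include the response of the plasma. In the limit of strong supercooling we prove that the total stress tensor of any bubble network tends, over any finite time, to that of the bulk flow model, however fast the walls are stopped. The dependence on the couplings cancels between walls and plasma. The main assumption is that matter left behind where two shells cross has pressure and is not ultra-relativistic along the crossing surface. At finite supercooling we derive explicit bounds that do not need this assumption: for runaway walls the stress survives until a second wall is crossed, which takes on average at least $1/(2\beta)$.
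\end{abstract}

\section{Introduction}

A strongly supercooled first-order phase transition stores the vacuum energy in thin shells that move at nearly the speed of light. The resulting gravitational waves (GW) depend on what these shells do after they meet. In the `envelope' model they disappear~\cite{KT}, and $\Omega_{\rm GW}\propto\omega^3$ at low frequency. In the `bulk flow' model they keep their energy~\cite{JT,Konstandin}, and $\Omega_{\rm GW}\propto\omega$.

Strumia~\cite{Strumia} argued that runaway walls lose energy mostly by scattering on the plasma, and computed the stopping time $t_{\rm stop}$ for different interactions. The spectrum then moves from bulk flow to envelope as the coupling grows. Yamada~\cite{Yamada} followed the particle cascade in an expanding universe when stopping is slow. Both works remove the stress from the GW source when its energy thermalises. But the plasma also receives the momentum of the walls. Ref.~\cite{Strumia} notes that the plasma can then become relativistic and give a comparable signal, without computing it.

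Relativistic fluid shells have been studied separately. Jinno et al.~\cite{JSTU} found that an isolated shell stays thin for a long time, and left collisions open. Planar collisions were simulated in~\cite{JKR,LV}, where the shells emerged little changed. Lewicki and Vaskonen~\cite{LV} also found that the peak stress of a spherical shell falls as $R^{-3}$. On this basis they adopted a damped source, with $\Omega_{\rm GW}\propto\omega^{2.4}$ at low frequency (see also~\cite{LV2}).

\smallskip

We determine the total source, walls plus plasma, in the limit $\alpha=\Delta V/\rho_{\rm rad}\to\infty$. Here $\Delta V$ is the released vacuum energy density and $\rho_{\rm rad}$ is the density of the ambient radiation. Under the assumptions of section~\ref{sec:ass}, {\em the total source is the bulk flow source, for every loss rate and through any finite number of collisions}. This includes gauge theories whose walls reach a terminal Lorentz factor~\cite{BM}, which were set aside in~\cite{Strumia}. To our knowledge the bulk flow model has not previously been derived for interacting shells.

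There are two physical reasons. First, a shell with energy $E$ and radial momentum $P\approx E$ cannot leave energy behind unless something supplies $E-P$. This was used for the classical scalar field in~\cite{Strumia}; the ambient plasma supplies only a fraction $1/\alpha$. Second, crossing shells do supply $E-P$ to each other and can stop completely, but pressure accelerates the debris back towards the light cones. This mechanism is familiar from hadronic collisions~\cite{Landau,Bjorken}. We turn both statements into inequalities with the multiplier method used for wave equations~\cite{Morawetz}, so that no equation of motion has to be solved.

Section~\ref{sec:setup} defines the source. Section~\ref{sec:finite} gives explicit bounds for one and two bubbles. Section~\ref{sec:many} proves the result for a network, and section~\ref{sec:GW} applies it to the GW spectrum.

\section{Gravitational wave source from walls and plasma}\label{sec:setup}

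We work in flat space with signature $(+,-,-,-)$. Bubble $n$ nucleates in the false vacuum at $(t_n,\bm x_n)$, so nucleation events are spacelike separated. The lag behind its light cone, and the gradient of the lag, are
\begin{equation}
u_n=t-t_n-|\bm x-\bm x_n|,\qquad \ell_n^\mu=\partial^\mu u_n=(1,\hat{\bm n}).
\end{equation}
The function $u_n$ is concave. The straight lines on the cone $u_n=0$ are called its generators.

Let $\chi=1$ in the true vacuum and $\chi=0$ in the false vacuum. The vacuum stress $\Delta V(1-\chi)\eta^{\mu\nu}$ has no transverse-traceless (TT) part. Everything else (walls, wall quanta, showers and plasma) is included in $T^{\mu\nu}$, which obeys
\begin{equation}\label{eq:cons}
\partial_\mu T^{\mu\nu}=\Delta V\,\partial^\nu\chi .
\end{equation}
The bulk flow model is the solution
\begin{equation}\label{eq:bulk}
T^{\mu\nu}_{\rm bulk}=\sum_n\sigma_n\,\ell_n^\mu\ell_n^\nu\,\delta(u_n),\qquad
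R^2\sigma_n=\frac{\Delta V}{3}\min\big(R,R_c(\hat{\bm n})\big)^3,
\end{equation}
where $R=t-t_n$ and $R_c$ is the radius at which a wall element first collides. In~\cite{Strumia} the collided part is multiplied by a loss function $F\big((R-R_c)/t_{\rm stop}\big)$.

\subsection{Assumptions}\label{sec:ass}

\begin{itemize}
\item[(A1)] {\bf Ordinary matter.} Up to terms that vanish in the limit,
\begin{equation}\label{eq:kin}
T^{\mu\nu}d^4x=\int_{\bm v}dm\;v^\mu v^\nu,\qquad v^\mu=(1,\bm v),\quad|\bm v|\le1,
\end{equation}
where $dm=dt\,dE\ge0$ and $dE$ is the energy at $\bm x$ that moves with velocity $\bm v$. This covers any gas of particles and any ideal fluid with $0\le p\le\rho/3$. It covers a wall with Lorentz factor $\gamma$ up to $O(1/\gamma^2)$.

\item[(A2)] {\bf Ultra-relativistic walls.} The true-vacuum region tends to the union of the cones $u_n\ge0$. In particular, collisions do not restore the false vacuum. Outside the cones the plasma is unperturbed.

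\item[(A3)] {\bf Pressure at crossings.} Write $T_{AB}=T_{\mu\nu}\ell_A^\mu\ell_B^\nu$. Near each event that lies on exactly two cones $A$ and $B$, the matter inside both bubbles obeys
\begin{equation}\label{eq:A3}
T_{AB}\le\theta\sqrt{T_{AA}T_{BB}}
\end{equation}
for some $\theta<1$ independent of $\alpha$. Exceptions are allowed if their energy vanishes as $\alpha\to\infty$ on every compact subset of the open overlap.
\end{itemize}

To interpret (A3), consider an ideal fluid with four-velocity $U$. Let $U_\perp$ be the size of its component orthogonal to $\ell_A$ and $\ell_B$. Using $2(U\cdot\ell_A)(U\cdot\ell_B)=(\ell_A\cdot\ell_B)(1+U_\perp^2)$,
\begin{equation}
\frac{T_{AB}}{\sqrt{T_{AA}T_{BB}}}=1-\frac{2p}{(\rho+p)(1+U_\perp^2)} .
\end{equation}
A collision that keeps the planar or ${\rm O}(2,1)$ symmetry of the incoming shells has $U_\perp=0$, so radiation gives $\theta=1/2$. Turbulence with bounded $U_\perp$ is also allowed. Quanta moving along $\ell_A$ or $\ell_B$ obey eq.~(\ref{eq:A3}) trivially. The condition is equivalent to
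\begin{equation}\label{eq:A3lin}
2T_{AB}\le\theta\,(\lambda T_{AA}+T_{BB}/\lambda)\qquad\hbox{for all }\lambda>0,
\end{equation}
so it is preserved by mixtures and by limits.

Thus (A3) allows the shells to stop each other completely, and it does not constrain the microscopic collision zone. Some such condition is necessary. Shells that turn into pressureless dust, or into free particles scattered at large angles, conserve energy and momentum but do not follow eq.~(\ref{eq:bulk}). Such debris has $\theta=1$.

\subsection{Conservation laws}

We write $\dot f=v^\mu\partial_\mu f$ and $\ddot f=v^\mu v^\nu\partial_\mu\partial_\nu f$. For example $\dot u_n=1-\bm v\cdot\hat{\bm n}$ lies between 0 and 2, and $\ddot u_n\le0$. Contracting eq.~(\ref{eq:cons}) with $f\,\delta^0_\nu$ and with $f\,\partial_\nu\Psi$, for a test function $f$, gives
\begin{align}
\int dm\,\dot f&=-\Delta V\int d^4x\,f\,\partial_t\chi,\label{eq:E}\\
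\int dm\,(\dot f\,\dot\Psi+f\,\ddot\Psi)&=-\Delta V\int d^4x\,f\,\partial^\nu\chi\,\partial_\nu\Psi .\label{eq:P}
\end{align}
These remain valid across shocks and for any exchange of energy between the components. If $\Psi$ is concave, eq.~(\ref{eq:P}) says that $\int dE\,\dot\Psi$ can grow only through sources or inflow. Each result below follows from a choice of $\Psi$.

\section{Dynamics of one and two bubbles}\label{sec:finite}

In this section $\alpha$ is finite, and we neglect terms of order $1/\gamma^2$.

\subsection{One bubble}

Take $\Psi=u$ inside the cone. The vacuum source is proportional to $\ell^\nu$ and drops out, because $\ell^2=0$. The only inflow is the ambient radiation, with $T_{\mu\nu}\ell^\mu\ell^\nu=4\rho_{\rm rad}/3$. Hence
\begin{equation}
\frac{d}{dt}\int dE\,\dot u\le4\pi R^2\,\frac43\rho_{\rm rad},\qquad
\frac{d}{dt}\int dE\,u=\int dE\,\dot u .
\end{equation}
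We integrate, and divide by the total energy $(\Delta V+\rho_{\rm rad})4\pi R^3/3$. The energy-weighted averages obey
\begin{equation}\label{eq:one}
\langle1-\bm v\cdot\hat{\bm n}\rangle\le\frac{4}{3(1+\alpha)},\qquad
\langle u\rangle\le\frac{R}{3(1+\alpha)} .
\end{equation}
This is the familiar scaling of a relativistic blast wave~\cite{BMcK}, obtained here for arbitrary friction and without assuming equilibrium. Energy lost to friction stays in a thin shell behind the wall.

\subsection{Two runaway bubbles}\label{sec:two}

Consider the setting of~\cite{Strumia}. Two walls retain a fraction $\kappa$ of the released energy, pass freely through each other~\cite{GHLY}, and then lose energy at an arbitrary rate. Let $M^{\mu\nu}$ describe everything except the walls and their surviving quanta:
\begin{equation}
\partial_\mu M^{\mu\nu}=\sum_{n=A,B}q_n\,\ell_n^\nu\,\delta(u_n).
\end{equation}
Before collision $q_n=(1-\kappa)\Delta V$. After collision $q_n\ge0$ is arbitrary.

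In the overlap $W$ of the two bubbles take $\Psi=\min(u_A,u_B)$. This function is concave, and $\dot\Psi=1-\bm v\cdot\hat{\bm n}$, where $\hat{\bm n}$ is the direction of the nearer front. On the front of bubble $n$ one has $\partial\Psi=\ell_n$, so the deposit $q_n\ell_n$ does not contribute to $\int_WdE_M\,\dot\Psi$.

This integral can therefore grow only when other matter enters $W$. Each unit of entering energy brings $\dot\Psi\le2$. The energy available is the ambient plasma plus the friction loss, $[\rho_{\rm rad}+(1-\kappa)\Delta V]\,\mathcal V(t)$, where $\mathcal V$ is the volume covered by the bubbles. With $\alpha_{\rm amb}=\alpha/[1+(1-\kappa)\alpha]$, as in~\cite{Strumia}, we obtain
\begin{equation}\label{eq:two}
\int_WdE_M\,(1-\bm v\cdot\hat{\bm n})\le\frac{2\,\Delta V\,\mathcal V(t)}{\alpha_{\rm amb}},\qquad
\int_WdE_M\,\Psi\le\frac{2\,\Delta V}{\alpha_{\rm amb}}\int^t dt'\,\mathcal V(t').
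\end{equation}
The second inequality is the time integral of the first. Neither contains the loss rate, and neither uses (A3).

Suppose that the walls deposit an energy of order $\Delta V\mathcal V$. Then this energy remains within a distance $O(R/\alpha_{\rm amb})$ of the fronts. Since $|\bm v-\hat{\bm n}|^2\le2(1-\bm v\cdot\hat{\bm n})$, its stress per unit energy differs from $\hat n_i\hat n_j$ by $O(\alpha_{\rm amb}^{-1/2})$ on average. For $\alpha_{\rm amb}\gg1$, {\em thermalisation does not remove the anisotropic stress}, even if $t_{\rm stop}\to0$.

\subsection{Time until the next crossing}

By causality, the two-bubble solution also describes a network until a third cone arrives. We bound this time for a nucleation rate proportional to $e^{\beta t}$, by counting events in past light cones as in~\cite{JT0}.

Candidate nucleation events form a Poisson process. Their mean number in the past cone of a point at time $t$ is $I(t)\propto e^{\beta t}$. Along a generator these past cones are nested, and the first collision occurs when the first event enters. The joint density of the nucleation time $t_n$ and of the collision time $t_c$ is thus proportional to $e^{\beta t_n}e^{-I_c}\,dt_n\,dI_c$, with $I_c=I(t_c)$.

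Weighting by the energy $(t_c-t_n)^3$ and integrating over $t_n$ gives the normalised distribution $I_ce^{-I_c}dI_c$. No further event enters during a time $\tau$ with probability $\exp[-I_c(e^{\beta\tau}-1)]$. Candidates inside existing bubbles do not nucleate, so counting all of them gives a lower bound:
\begin{equation}\label{eq:life}
{\rm Prob}(\hbox{no second crossing within }\tau)\ \ge\ \int_0^\infty dI_c\,I_c\,e^{-I_ce^{\beta\tau}}=e^{-2\beta\tau}.
\end{equation}
So the protection given by eq.~(\ref{eq:two}) lasts on average at least $1/(2\beta)$. The envelope model needs a lifetime much shorter than $1/\beta$. For $\alpha_{\rm amb}\gg1$ no coupling achieves this for the total stress.

\subsection{Collision of two fluid shells}\label{sec:planar}

At later crossings the shells can be made of fluid, and free passage cannot be assumed. The planar case shows what happens instead.

At $t=0$ let all the energy lie in $|z|\le d$, with vacuum outside. Let the matter be any mixture of radiation fluid and of quanta moving along $\pm z$, with no transverse flow. Then eq.~(\ref{eq:A3}) holds with $\theta=1/2$. Define $a=t-z+2d$ and $b=t+z+2d$, and take $\Psi=(ab)^{2/3}$. With $\ell_A=\partial a$ and $\ell_B=\partial b$,
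\begin{equation}
T^{\mu\nu}\partial_\mu\partial_\nu\Psi=-\frac29\Psi\left(\frac{T_{AA}}{a^2}+\frac{T_{BB}}{b^2}-\frac{4T_{AB}}{ab}\right)\le0 .
\end{equation}
Hence the average of
\begin{equation}
\frac32\dot\Psi=\frac{b(1-v_z)+a(1+v_z)}{(ab)^{1/3}}
\end{equation}
cannot increase. Initially $a$ and $b$ lie in $[d,3d]$, so this quantity is at most $2(9d)^{1/3}$. Later it is at least $2L^{2/3}/(2t+3d)^{1/3}$, where $L=\min(a,b)$ is the lag behind the nearer front. Therefore
\begin{equation}\label{eq:planar}
\langle L^{2/3}\rangle\le\big[9d\,(2t+3d)\big]^{1/3}.
\end{equation}
The energy fraction left in $|z|<t/2$ is $O\big((d/t)^{1/3}\big)$, the rate known from Bjorken flow~\cite{Bjorken}. Most of the energy is again in two shells, with thickness $O(\sqrt{dt})\ll t$. Conservation of energy and momentum forces them to carry the same energies as the incoming shells. Even opaque shells appear to pass through each other.

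\section{Dynamics of many bubbles}\label{sec:many}

In a network the shells are curved, cross many times, and meet in threes and fours. We now treat all of this.

\medskip\noindent
{\bf Theorem.} {\em Fix $\Delta V$, a finite nucleation history in a periodic box, and a final time $t_f$. Take any sequence of transitions with $\alpha\to\infty$ that satisfies (A1)--(A3). The friction and the loss rates may vary arbitrarily along the sequence. Then, for every continuous function $f$ on the time interval considered,}
\begin{equation}\label{eq:thm}
\int_{t<t_f}d^4x\,f\,T^{\mu\nu}\ \longrightarrow\ \int_{t<t_f}d^4x\,f\,T^{\mu\nu}_{\rm bulk}.
\end{equation}

The energy in the box is bounded, so every subsequence of the measures $m$ has a weakly convergent subsequence. The limit obeys eqs.~(\ref{eq:E}) and~(\ref{eq:P}), obeys eq.~(\ref{eq:A3lin}) in the open overlaps, and vanishes outside the cones. It suffices to show that any such limit is the bulk flow. From now on $m$ and $T$ denote the limit. Periodic images count as distinct bubbles, and $C$ denotes constants.

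\subsection{Induction on the number of bubbles}

For a finite set $S$ of bubbles, let $P_S$ be the set of events outside all the closed cones that are not in $S$. It is open and contains the past of each of its points. Every event belongs to some $P_S$. We prove that $T=T_{\rm bulk}$ in $P_S$.

This is true for empty $S$. Assume it for all proper subsets of $S$. Then $D=T-T_{\rm bulk}$ is conserved, and within $P_S$ it is supported in the common overlap
\begin{equation}
\Omega=\{u_n\ge0\ \hbox{ for all }n\in S\}.
\end{equation}
The boundary of $\Omega$ has three parts:
\begin{itemize}
\item[-] {\em faces}, where exactly one $u_n$ vanishes;
\item[-] {\em edges}, where exactly two vanish;
\item[-] a remainder $Z$, where three or more vanish. For a single bubble, $Z$ is the nucleation event, which we exclude from the face.
\end{itemize}
Since nucleation events are spacelike separated, $\ell_A\neq\ell_B$ wherever two cones meet, so that $\ell_A+\ell_B$ is timelike. Subtracting the quadratic equations of three cones shows that they meet in at most a conic. Thus $Z$ lies in a finite union of curves and points.

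We round off $u_n$ near the bubble centre, keeping it smooth and concave with $0\le\dot u_n\le2$ inside the bubble.\footnote{For $t>t_n$ replace $|\bm x-\bm x_n|$ by $R\,\varrho(|\bm x-\bm x_n|/R)$. Here $\varrho$ is smooth, even and convex, with $\varrho(\xi)=|\xi|$ for $|\xi|\ge1/2$. The result is convex in $(t,\bm x)$. Convexity of $\varrho$ also gives $0\le\varrho'\le1-\varrho+\xi\varrho'\le1$ for $0\le\xi\le1$, so $\partial u_n$ is future-directed and causal. Nothing changes near the cone.} In the interior $\Omega^\circ$ define
\begin{equation}
\Psi=\Big(\sum_{n\in S}\frac1{u_n}\Big)^{-1},\qquad w_n=\frac{\Psi}{u_n},\qquad\sum_nw_n=1 .
\end{equation}
Differentiating gives $\dot\Psi=\sum_nw_n^2\dot u_n$, so that $0\le\dot\Psi\le2$, and
\begin{equation}\label{eq:N}
N\equiv-\ddot\Psi=-\sum_nw_n^2\ddot u_n+2\Psi\sum_{n<k}w_nw_k\Big(\frac{\dot u_n}{u_n}-\frac{\dot u_k}{u_k}\Big)^2\ge0 .
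\end{equation}

\subsection{Flux into the overlap}

Let $g$ be a smooth non-decreasing function, equal to 0 below 1 and to 1 above 2. Set $g_\epsilon=g(\Psi/\epsilon)$ in $\Omega^\circ$ and $g_\epsilon=0$ elsewhere. We use test functions $f$ whose support meets $\Omega$ in a compact subset of $P_S$. There is no vacuum source in $\Omega^\circ$, so eq.~(\ref{eq:P}) applied to $fg_\epsilon$ gives
\begin{equation}\label{eq:flux}
\int dm\,f\,\dot g_\epsilon\dot\Psi=\int dm\,g_\epsilon\,(fN-\dot f\,\dot\Psi).
\end{equation}
Call $f$ a {\em past cutoff} if $f\ge0$ and $\dot f\le0$ for all $\bm v$. Examples are the functions $G\big(t_q-t-\sqrt{|\bm x-\bm x_q|^2+\eta^2}\big)$, with $G$ non-decreasing and zero at negative argument. They are supported in the past of the event $q$.

For a past cutoff, both terms on the right of eq.~(\ref{eq:flux}) are non-negative. The left side obeys
\begin{equation}\label{eq:fluxbound}
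\int dm\,f\,\dot g_\epsilon\dot\Psi\le2\int dm\,f\,\dot g_\epsilon=-2\int dm\,g_\epsilon\dot f\le-2\int_\Omega dm\,\dot f=-2\int_\Omega dm_{\rm bulk}\,\dot f .
\end{equation}
The first equality is eq.~(\ref{eq:E}). The last holds because $D$ is conserved and supported in $\Omega$. It follows that $N$ is locally integrable up to the boundary. For any $f$, eq.~(\ref{eq:flux}) then has the limit
\begin{equation}\label{eq:Phi}
\Phi(f)\equiv\lim_{\epsilon\to0}\int dm\,f\,\dot g_\epsilon\dot\Psi=\int_{\Omega^\circ}dm\,(fN-\dot f\,\dot\Psi).
\end{equation}
The first expression shows that $\Phi$ is a positive measure on the boundary of $\Omega$. It is the inflow of the analogue of $E-P$. We show that it vanishes on each part of the boundary.

\subsubsection{Faces}

Near a face of bubble $A$, the function $\Psi$ extends smoothly across the face, with $\partial\Psi=\ell_A$ on it. By induction $m=0$ on the outer side. The vacuum source, if present, is proportional to $\ell_A$ and drops out of eq.~(\ref{eq:P}).

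Apply eq.~(\ref{eq:P}) to the test function $f\Psi(1-g_\epsilon)$. The term containing $\Psi\dot g_\epsilon$ is bounded by $C$ times the measure of the layer $\epsilon<\Psi<2\epsilon$, which tends to zero. What remains as $\epsilon\to0$ is $\int_{\rm face}dm\,f\,\dot u_A^2=0$. So matter on the face has $v=\ell_A$.

Next apply eq.~(\ref{eq:P}) to $f(1-g_\epsilon)$. The limit is
\begin{equation}
\Phi(f)=\int_{\rm face}dm\,(\dot f\,\dot\Psi+f\,\ddot\Psi)=0,
\end{equation}
because $\Psi$ vanishes identically along each generator.

\subsubsection{Edges}

Near an edge of bubbles $A$ and $B$, write $a=u_A$, $b=u_B$ and $s=a+b$. The other $u_n$ are bounded below by a positive constant. In a small neighbourhood we therefore have $ab/(2s)\le\Psi\le ab/s$. It follows that $w_A\le b/s$ and $w_B\le a/s$, while the other weights are $O(s)$. Keeping only the $AB$ term in eq.~(\ref{eq:N}),
\begin{equation}\label{eq:edge1}
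N\ge\frac{(b\dot a-a\dot b)^2}{4s^3},\qquad
\dot\Psi^2\le C\,\frac{b^2\dot a^2+a^2\dot b^2}{s^2}+Cs^4 .
\end{equation}
Here we use (A3). With $\lambda=b/a$, eq.~(\ref{eq:A3lin}) says that after integration over velocities
\begin{equation}\label{eq:edge2}
(b\dot a-a\dot b)^2\ge(1-\theta)(b^2\dot a^2+a^2\dot b^2).
\end{equation}
Let $\Lambda_\eta$ be the part of $\Omega^\circ$ in this neighbourhood where $\eta<s<2\eta$. Since $N$ is integrable, eqs.~(\ref{eq:edge1}) and~(\ref{eq:edge2}) imply
\begin{equation}\label{eq:edge3}
\frac1\eta\int_{\Lambda_\eta}dm\,\dot\Psi^2\le\frac{C}{1-\theta}\int_{\Lambda_\eta}dm\,N+C\eta^3\ \longrightarrow\ 0
\qquad\hbox{as }\eta\to0 .
\end{equation}

Take $f\ge0$ supported in the neighbourhood, and set $h=1-g(s/\eta)$. As $\eta\to0$, $\Phi(fh)$ tends to the contribution of the edge to $\Phi(f)$. By eq.~(\ref{eq:Phi}),
\begin{equation}
\Phi(fh)=\int_{\Omega^\circ}dm\,h\,(fN-\dot f\,\dot\Psi)+\frac1\eta\int_{\Lambda_\eta}dm\,f\,g'(s/\eta)\,\dot s\,\dot\Psi .
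\end{equation}
The first term tends to zero by dominated convergence. For the second, eq.~(\ref{eq:E}) applied to $fg(s/\eta)$ shows that $\eta^{-1}\int dm\,fg'\dot s$ is bounded. Since $0\le\dot s\le4$, the Cauchy--Schwarz inequality bounds the second term by $C$ times the square root of eq.~(\ref{eq:edge3}). So $\Phi$ vanishes on edges.

\subsubsection{Multiple crossings}

Let $p\in Z$ lie on the cones $A$ and $B$. Choose a past cutoff $f$ that equals 1 on the ball of radius $\eta$ around $p$, has $|\partial f|\le C/\eta$, and is supported in the past of $p+(4\eta,\bm0)$.

By concavity of $u_A+u_B$, every $x\in\Omega$ obeys $(\ell_A+\ell_B)\cdot(x-p)\ge0$, with the gradients evaluated at $p$. So $\Omega$ lies to the future of a spacelike plane through $p$. The support of $f$ therefore meets $\Omega$ in a set of diameter $O(\eta)$. The same is true if $p$ is a nucleation event.

Such a set has $m_{\rm bulk}=O(\eta^3)$. By eq.~(\ref{eq:fluxbound}), the ball has $\Phi\le C\eta^2$. A compact part of $Z$ is covered by $O(1/\eta)$ balls with uniform constants. Letting $\eta\to0$ gives $\Phi(Z)=0$.

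\subsection{Energy of the outgoing shells}

We have shown that $\Phi=0$. In eq.~(\ref{eq:Phi}), choose past cutoffs with $\dot f<0$ wherever $f>0$. It follows that $\dot\Psi=0$ for all the matter in $\Omega^\circ$. Then $\dot g_\epsilon=0$, and eq.~(\ref{eq:E}) gives $\int dm\,g_\epsilon\dot f=0$. Hence {\em the interior of the overlap is empty}.

The edges and $Z$ also have zero measure $m$. They lie in spacelike hypersurfaces, either $u_A+u_B=0$ or $t=t_A$. Eq.~(\ref{eq:E}) bounds the measure of a layer of thickness $\eta$ around such a hypersurface by $O(\eta)$.

So $D$ is supported on the faces, where all matter moves along generators. Conservation of $D$ on the face of bubble $n$ makes its energy distribution over solid angle, a signed measure $\mu_n$, constant along each generator. Let $y_n(\hat{\bm n})$ be the event at which the generator enters $\Omega$. The remaining content of $\partial_\mu D^{\mu\nu}=0$ is
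\begin{equation}\label{eq:junction}
\sum_{n\in S}\int d\mu_n(\hat{\bm n})\;\ell_n^\nu\;\delta^4\big(x-y_n(\hat{\bm n})\big)=0 .
\end{equation}
At a point of an edge two generators enter, with linearly independent $\ell_A$ and $\ell_B$. So $\mu_A$ and $\mu_B$ both vanish there.

The generators that enter on $Z$ start with no bulk flow energy, because they cover zero solid angle or start at $R=0$. On them $\mu_n\ge0$ by positivity of $m$, and the time component of eq.~(\ref{eq:junction}) gives $\mu_n=0$.

Thus $D=0$ in $P_S$. This completes the induction and proves the theorem. \hfill$\square$

\section{Gravitational wave spectrum}\label{sec:GW}

We parameterise the spectrum as in~\cite{Strumia}, now including all the released energy:
\begin{equation}
\frac{d\Omega_{\rm GW}}{d\ln\omega}=\Big(\frac H\beta\Big)^2\Big(\frac{\alpha}{1+\alpha}\Big)^2\Delta,\qquad
\Delta=\frac{3\beta^2\omega^3}{4\pi\,\Delta V^2\,V}\int d\Omega\,\big\langle|\widetilde T^{\rm TT}_{ij}(\omega,\omega\hat{\bm k})|^2\big\rangle .
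\end{equation}
Here $H$ is the Hubble rate and $V$ is the volume of the box. The transform $\widetilde T_{ij}=\int d^4x\,e^{i(\omega t-\bm k\cdot\bm x)}T_{ij}/2\pi$ runs from the start of nucleation to $t_f$. In a box the angular integral is replaced by $4\pi$ times the average over modes.

By eq.~(\ref{eq:thm}), each amplitude converges for each nucleation history. The amplitudes are bounded by the total energy times the duration, so the average over histories also converges. Therefore
\begin{equation}\label{eq:main}
\boxed{\ \lim_{\alpha\to\infty}\Delta(\omega;t_f)=\Delta_{\rm bulk}(\omega;t_f)\qquad\hbox{for any $t_{\rm stop}$, $F$ and $\kappa$.}\ }
\end{equation}
The right side is the spectrum computed in~\cite{JT,Konstandin}. This has three consequences.
\begin{itemize}
\item[1)] {\bf Walls and plasma radiate coherently.} The plasma amplitude tends to $\widetilde T_{\rm bulk}-\widetilde T_{\rm wall}$, which cancels the dependence of the wall amplitude on the couplings. Adding separate wall and fluid spectra misses this interference.

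\item[2)] {\bf The effect is large.} For $t_{\rm stop}\ll R_c$ the walls alone give the envelope spectrum. According to the fits of~\cite{Konstandin} at large $t_f$, the bulk flow spectrum is about 70 times larger at $\omega=\beta/10$, and about 8 times smaller at $\omega=10\beta$.

\item[3)] {\bf Fluid shells are not damped in the limit.} Their radially integrated stress falls as $R^{-2}$. A faster fall of the peak stress, as seen in~\cite{LV}, can in this limit only reflect broadening. The same distinction was drawn for scalar pulses in~\cite{Strumia}.
\end{itemize}

The theorem extends to an expanding universe when the matter is traceless. In conformal coordinates with scale factor $a$, the tensor $a^6T^{\mu\nu}$ obeys eq.~(\ref{eq:cons}) with $\Delta V$ replaced by $a^4\Delta V$. The proof uses only that the source is a bounded multiple of $\ell_n\delta(u_n)$ on the uncollided walls. The limit is then eq.~(\ref{eq:bulk}) with $R^2\sigma_n=\Delta V\int_0^{\min(R,R_c)}dR'\,a^4R'^2$.

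\subsection{Finite supercooling}

Eq.~(\ref{eq:main}) takes $\alpha\to\infty$ at fixed $\omega$ and $t_f$. We have not proved a rate of convergence for the network, and the following is only an estimate.

Eq.~(\ref{eq:one}) gives an initial relative thickness of order $1/\alpha$. By eq.~(\ref{eq:planar}), each opaque crossing at worst replaces it by its square root. This suggests that the shells survive at least of order $\ln\ln\alpha$ opaque crossings, so convergence can be slow.

At finite $\alpha$ the shells eventually merge into a fluid, and the tail $\Omega_{\rm GW}\propto\omega$ ends at some low frequency. For $\alpha_{\rm amb}\gg1$ and fast stopping, eqs.~(\ref{eq:two}) and~(\ref{eq:life}) show that $t_{\rm stop}$ is not the lifetime of the source. For $t_{\rm stop}\gg R_c$, many crossings occur before the energy thermalises. There we expect the break at $\omega\sim1/t_{\rm stop}$ found in~\cite{Strumia,Yamada} to remain for realistic $\alpha$. Our results say nothing about weak transitions or about late sound waves.

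\section{Conclusions}

Stopping a bubble wall moves its energy and momentum into the plasma. In a strongly supercooled transition the plasma has too little inertia to slow them down, so it carries the stress that the wall has lost.

For runaway walls this holds until a second wall is crossed, with corrections of order $\alpha_{\rm amb}^{-1/2}$ for any coupling, eq.~(\ref{eq:two}). The mean waiting time is at least $1/(2\beta)$, eq.~(\ref{eq:life}). The total source therefore does not reach the envelope limit when $\alpha_{\rm amb}\gg1$.

At later crossings the shells can be opaque, but pressure returns their energy to the light cones. Under (A1)--(A3) we proved that the whole network follows the bulk flow model as $\alpha\to\infty$. In this limit the coupling-dependent family of wall spectra is replaced by the single total spectrum of eq.~(\ref{eq:main}).

Two questions remain open. Condition (A3) holds for symmetric collisions of radiation fluid, but we have not excluded instabilities that produce ultra-relativistic motion along the crossing surface. The size of the corrections after several crossings at finite $\alpha$ is also unknown.

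\end{document}
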